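\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}

\title{Sharp asymptotics for the extinction rate of multitype birth-and-death processes without reversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
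\maketitle

\begin{abstract}
We consider density-dependent populations with $d$ types and carrying capacity $K$, whose deterministic limit has a globally attracting equilibrium. We determine, to all orders in $1/K$, the rate $\rho_0(K)$ of extinction from the quasi-stationary distribution. Neither reversibility nor any property of the optimal paths to extinction is assumed. The answer is a Laplace integral in dimension $d-1$. It implies $c\sqrt K\le\rho_0(K)e^{KS}\le CK^{d/2}$, where $S$ is the minimal action needed to reach extinction. The prefactor has the order $\sqrt K$ known in dimension one if and only if all optimal paths are non-degenerate. This holds for a dense set of models, but the order $K^{d/2}$ also occurs. We also expand the quasi-stationary distribution and estimate the mean time to extinction from every initial state.
\end{abstract}

\tableofcontents

\section{Introduction}

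We consider a population made of $d$ types of individuals, which reproduce, change type and die at rates depending on $n/K$. Here $n\in\N^d$ is the state of the population and $K$ is a large carrying capacity. Extinction is certain, but it is preceded by a long period during which the population follows a quasi-stationary distribution $\nu$. Under $\nu$ the extinction time is exponentially distributed. The problem is to find the behavior of its parameter $\rho_0(K)$ as $K\to\infty$.

The example to keep in mind is the logistic process with mutations. An individual of type $i$ gives birth to one of type $j$ at rate $\lambda_{ij}>0$, and dies at rate
\begin{equation}\label{example}
\mu_i+(n_1+\dots+n_d)/K,\qquad \mu_i>0 .
\end{equation}
For $d=1$, and for a large class of rates containing this one, Chazottes, Collet and M\'el\'eard \cite{CCM16} proved that
\begin{equation}\label{ccm}
\rho_0(K)=C_0\sqrt K\,e^{-KS}\Big(1+\OO\big((\log K)^3/\sqrt K\big)\Big)
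\end{equation}
with explicit constants $C_0$ and $S$. Their proof uses self-adjointness and the explicit solution of a second order recursion. For $d\ge2$ and general $\lambda_{ij}$, both tools are lost.

Informally, our results are the following. In every dimension, $\rho_0(K)$ equals $K^{d/2}$ times a Laplace integral over a small sphere around the deterministic equilibrium, up to a relative error smaller than any power of $1/K$. The integral concentrates at the points where the optimal paths to extinction, or instantons, cross the sphere. If the instantons are non-degenerate, then
\[
\rho_0(K)=\sqrt K\,e^{-KS}\big(C_0+C_1K^{-1}+C_2K^{-2}+\cdots\big).
\]
For $d=1$ and smooth rates this turns the error in \eqref{ccm} into $\OO(1/K)$, which is optimal. One might hope that the order $\sqrt K e^{-KS}$ is universal. It is not: non-degeneracy is necessary, and for $d\ge2$ every model can be modified, without changing its differential equation or $S$, so that the order becomes $K^{d/2}e^{-KS}$.

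Dimension one is well understood. Besides \cite{CCM16}, see \cite{DSS} for mean extinction times computed from exact formulas, \cite{CCM23} for the limit of the whole spectrum, and \cite{HYZ} for the Allee effect. What is new here is the case $d\ge2$. There the general estimate available is $e^{-c_1K}\le\rho_0(K)\le e^{-c_2K}$, proved in \cite{CCM19} under related assumptions with less regularity; see also the recent work \cite{CMM} on excursions. Ball and Clancy \cite{BC} obtained explicit prefactors for a class of reversible multitype processes. Clancy \cite{Clancy} derived such formulas under asymptotic reversibility conditions, by WKB arguments that he presents as derivations rather than proofs. The Hamiltonian description of rare events in populations comes from physics \cite{DMRH,AM}. For non-reversible diffusions, a prefactor was computed formally in \cite{BR}, and an expansion of the exit time through a non-characteristic boundary was proved in \cite{LMN}, assuming a smooth quasi-potential and non-degenerate minima. We know of no earlier proof of a prefactor for multitype extinction without a reversible structure.

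Our method uses two WKB expansions. That of the forward equation is regular at the equilibrium but singular at the origin. That of the backward equation is regular at the origin, where its phase is tangent to the one given by the extinction probabilities of a branching process. We continue the second along the instantons and pair it with $\nu$ near the equilibrium, so that no boundary layer has to be matched. Pairing two WKB solutions across a hypersurface is an idea from the theory of tunneling \cite{HS}. Smoothness of a quasi-potential along minimizers goes back to \cite{DD}, and we use the calibration arguments of weak KAM theory \cite{Fathi}. Theorem \ref{thm:nu} is a lattice counterpart of expansions of invariant densities of diffusions \cite{Sheu,Mikami}.

\section{Standing assumptions and notations}\label{sec:hyp}

Let $\Omega=(0,\infty)^d$ and $\one=(1,\dots,1)$, and let $(e_i)$ be the canonical basis. We write $|x|=x_1+\dots+x_d$ for $x\in\R_+^d$, and $\|\cdot\|$ for the Euclidean norm. Smooth means $C^\infty$, up to the boundary of $\R^d_+$ when relevant. The letters $c,C$ denote positive constants independent of $K$, and $K$ is always large. Throughout, $x=n/K$, and functions of $x$ are also regarded as functions of $n$.

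The model is given by a finite set of events. The event $\alpha$ replaces one individual of type $i_\alpha$ by a family $k_\alpha\in\N^d\setminus\{e_{i_\alpha}\}$, and happens at rate $r_\alpha(n/K)$ per individual. Setting $\ell_\alpha=k_\alpha-e_{i_\alpha}$ and $\beta_\alpha(x)=x_{i_\alpha}r_\alpha(x)$, the process $X$ has generator
\[
Lf(n)=\sum_\alpha K\beta_\alpha(n/K)\big(f(n+\ell_\alpha)-f(n)\big).
\]
This covers births with or without mutation, multiple births, maturation and migration. Let $F=\sum_\alpha\beta_\alpha\ell_\alpha$. Let $D$ be the sum of the $\beta_\alpha$ over deaths ($k_\alpha=0$), and $B$ their sum over births ($|k_\alpha|\ge2$). We assume the following.
\begin{itemize}
\item[(H1)] The $r_\alpha$ are smooth and positive on $\R^d_+$, and each type has a death event.
\item[(H2)] The matrix $F'(0)$ is irreducible and its Perron eigenvalue is positive.
\item[(H3)] The equation $\dot x=F(x)$ has a linearly stable equilibrium $x_*\in\Omega$ which attracts every point of $\R^d_+\setminus\{0\}$.
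\item[(H4)] $B(x)/D(x)\to0$ as $|x|\to\infty$, and $\int_1^\infty \dd s/\underline D(s)<\infty$, where $\underline D(s)=\inf_{|x|\ge s}D(x)$.
\end{itemize}
These are the multitype versions of the assumptions of \cite{CCM16}. We require more smoothness, but no monotonicity.

Put $n_*=\lfloor Kx_*\rfloor$ and $J=\max|k_\alpha|$, and fix $R_0\ge 2$ such that $B\le D/(4J)$ for $|x|\ge R_0$. Since $F(x_*)=0$ and the $-e_i$ are jumps, the $\ell_\alpha$ generate $\R^d$ as a convex cone. Some sum of jumps therefore has positive coordinates, and so they generate $\mathbb Z^d$ as a semigroup.

The branching process with rates $r_\alpha(0)$ is supercritical and irreducible. Let $q\in(0,1)^d$ be its vector of extinction probabilities \cite{AN}, let $p^*=(\log q_i)_i$, and write $q^n=\prod q_i^{n_i}$. This process has the same possible transitions as $X$, so $X$ is irreducible on $\N^d\setminus\{0\}$.

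There is a unique quasi-stationary distribution $\nu$ (Lemma \ref{lem:qsd}). If $T_n$ is the hitting time of $n$, then $\PP_\nu(T_0>t)=e^{-\rho_0t}$. By Dynkin's formula, for every finitely supported $f$ on $\N^d$,
\begin{equation}\label{basic}
\langle\nu,Lf\rangle=\rho_0\big(f(0)-\langle\nu,f\rangle\big).
\end{equation}

The Hamiltonian and the Lagrangian are
\[
H(x,p)=\sum_\alpha\beta_\alpha(x)\big(e^{\ell_\alpha\cdot p}-1\big),\qquad
\Lambda(x,w)=\sup_p\big(p\cdot w-H(x,p)\big)\ge0 .
\]
Over $\Omega$, $H$ is superlinear in $p$ and $H_{pp}$ is positive definite. We have $H_x(0,p^*)=0$, and for small $\theta>0$,
\begin{equation}\label{infty}
H(x,\theta\one)\le0\quad\text{for }|x|\ge R_0 .
\end{equation}
For a smooth function $u$, uniformly on compact sets,
\begin{equation}\label{expu}
e^{-Ku}Le^{Ku}=KH(x,\nabla u)+\OO(|x|).
\end{equation}

The action of an absolutely continuous path in $\R_+^d$ is $I(\gamma)=\int\Lambda(\gamma,\dot\gamma)\dd t$. Let $\Phi(x,y)$ be its infimum over paths of any finite duration from $x$ to $y$, as in \cite{FW}. We set
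\[
V=\Phi(x_*,\cdot),\qquad W=\Phi(\cdot,0),\qquad S=\Phi(x_*,0),\qquad \Psi=V+W-S\ge0,
\]
and $\M=\{\Psi=0\}$. An \emph{instanton} is a path $\gamma:\R\to\Omega$ with $\gamma(-\infty)=x_*$, $\gamma(+\infty)=0$ and $I(\gamma)=S$, taken up to time translation. Finally, $\Gamma$ is the positive definite solution of
\begin{equation}\label{lyap}
F'(x_*)\Gamma+\Gamma F'(x_*)^{\mathsf T}+H_{pp}(x_*,0)=0 .
\end{equation}

\textbf{An example.} In \eqref{example}, $F(x)=Mx-|x|x$ with $M_{ji}=\lambda_{ij}-\mu_i\delta_{ij}$. The solutions are $e^{tM}x/(1+\int_0^t|e^{sM}x|\dd s)$. Hence (H1)--(H4) hold as soon as the Perron eigenvalue of $M$ is positive.

\section{Statements of the main results}

\subsection{The optimal paths to extinction}

The functions $V$ and $W$ need not be differentiable everywhere. Our first result says that they are smooth wherever we need them.

\begin{theorem}[The functions $V$ and $W$]\label{thm:geom}
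For every small enough $\delta>0$ the following holds.
\begin{enumerate}
\item The set $\{V<4\delta\}$ is a neighborhood of $x_*$, relatively compact in $\Omega$. On it $V$ is smooth and $H(x,\nabla V)=0$. The backward orbits of $v^*=H_p(x,\nabla V)$ tend to $x_*$ exponentially fast, and $V''(x_*)=\Gamma^{-1}$.
\item The set $\M$ is compact and is the union of $\{x_*,0\}$ and of the instantons. There is at least one instanton, and each crosses $\Sigma=\{V=\delta\}$ exactly once.
\item There is a relatively open set $U\subset\R_+^d$ containing $\M\setminus\{x_*\}$, on which $W$ is smooth and $H(x,-\nabla W)=0$. The forward orbits of $v=H_p(x,-\nabla W)$ stay in $U$ and tend to $0$ exponentially fast, and $\nabla W(0)=-p^*$. The instantons are orbits of $v$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section \ref{sec:geom}. We fix such a $\delta$. On $\{V<4\delta\}$, both $V$ and $\|\nabla V\|^2$ are then comparable to $\|x-x_*\|^2$. Let $\phi_t$ and $\phi^*_t$ be the flows of $v$ and $v^*$. On $U$ and on $\{V<4\delta\}$ respectively, define
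\begin{align}
a(x)&=\exp\Big(-\frac12\int_0^\infty\tr(H_{pp}W'')(\phi_tx)\dd t\Big),\label{defa}\\
b(x)&=\exp\Big(-\int_{-\infty}^0\Big[\tr H_{xp}+\frac12\tr(H_{pp}V'')\Big](\phi^*_tx)\dd t\Big).\label{defb}
\end{align}
The derivatives of $H$ are taken at $p=-\nabla W$ in \eqref{defa} and at $p=\nabla V$ in \eqref{defb}. The first integrand vanishes at $0$, and the second vanishes at $x_*$ by \eqref{lyap}. So $a$ and $b$ are smooth by Lemma \ref{lem:transport}.

\subsection{The quasi-stationary distribution}

\begin{theorem}[Expansion of $\nu$]\label{thm:nu}
There are smooth functions $b_0=b,b_1,b_2,\dots$ such that, for every $N\ge1$ and uniformly for $V(x)\le2\delta$,
\[
\nu(n)=\frac{e^{-KV(x)}}{\sqrt{(2\pi K)^d\det\Gamma}}\Big(\sum_{k<N}b_k(x)K^{-k}+\OO(K^{-N})\Big).
\]
The mass of $\{V>2\delta\}$ under $\nu$ is exponentially small.
\end{theorem}

This theorem is proved in Section \ref{sec:nu}. Expanding $V$ and $b$ at $x_*$, it shows that $\nu$ is within $\OO(K^{-1/2})$, in total variation, of the discrete Gaussian law centered at $Kx_*$ with covariance $K\Gamma$. For $d=1$ this is the Gaussian approximation of \cite{CCM16}.

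\subsection{The extinction rate}

We can now state the main result. Let $\mathbf n$ be the outer unit normal of $\Sigma$ and $\sigma$ its surface measure (the counting measure if $d=1$).

\begin{theorem}[Expansion of $\rho_0$]\label{thm:main}
There are a neighborhood $\Sigma'$ of $\M\cap\Sigma$ in $\Sigma$, and bounded smooth functions $c_0,c_1,\dots$ on $\Sigma'$ with $\inf c_0>0$, such that for every $N\ge1$
\[
\rho_0(K)=\frac{K^{d/2}e^{-KS}}{\sqrt{(2\pi)^d\det\Gamma}}
\int_{\Sigma'}e^{-K\Psi(y)}\Big(\sum_{k<N}c_k(y)K^{-k}+\OO(K^{-N})\Big)\dd\sigma(y).
\]
On $\M\cap\Sigma$ one has $c_0=a\,b\;v\cdot\mathbf n$.
\end{theorem}

The points of $\M\cap\Sigma$ are the minima of $W|_\Sigma$. We call an instanton \emph{non-degenerate} if the Hessian of $W|_\Sigma$ is invertible at the corresponding minimum. This means that the graphs of $\nabla V$ and $-\nabla W$, which are invariant under the Hamiltonian flow, meet transversally inside $\{H=0\}$. The condition does not depend on $\delta$.

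\begin{corollary}[The prefactor]\label{cor:pref}
\leavevmode
\begin{enumerate}
\item One always has $c\sqrt K\le\rho_0(K)e^{KS}\le CK^{d/2}$.
\item If all instantons are non-degenerate, there are finitely many of them, and there are constants $C_k$ such that for every $N$
\[
\rho_0(K)=\sqrt K\,e^{-KS}\Big(\sum_{k<N}C_kK^{-k}+\OO(K^{-N})\Big),
\]
\[
C_0=\frac1{\sqrt{2\pi\det\Gamma}}\sum_{y\in\M\cap\Sigma}\frac{a(y)\,b(y)\,v(y)\cdot\mathbf n(y)}{\sqrt{\det\mathrm{Hess}_y(W|_\Sigma)}}>0 .
\]
\item If some instanton is degenerate, then $\rho_0(K)e^{KS}/\sqrt K\to\infty$.
\item If the $r_\alpha$ are real-analytic, as in \eqref{example}, then $\rho_0(K)\sim CK^{s}(\log K)^je^{-KS}$ for some $C>0$, $j\in\N$ and rational $s\in[1/2,d/2]$.
\end{enumerate}
\end{corollary}

Theorem \ref{thm:main} and its corollary are proved in Section \ref{sec:main}. The next result shows that both bounds in statement 1 are attained, and that statement 2 applies to a dense set of models.

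\begin{theorem}[Both extreme orders occur]\label{thm:sharp}
Let $d\ge2$. In any model satisfying {\rm(H1)--(H4)}, one can modify the $r_\alpha$ on a compact subset of $\Omega\setminus\{x_*\}$, preserving these assumptions as well as $F$ and $S$, so as to obtain either of the following situations.
\begin{enumerate}
\item There is a single instanton and it is non-degenerate. This modification can be taken arbitrarily small in the $C^\infty$ topology.
\item The instantons fill a set with non-empty interior, and $\rho_0(K)\sim CK^{d/2}e^{-KS}$ with $C>0$.
\end{enumerate}
\end{theorem}

This theorem is proved in Section \ref{sec:sharp}.

\subsection{Mean time to extinction}

Since $\EE_\nu[T_0]=1/\rho_0$, the preceding results give the mean time to extinction under $\nu$. They extend to every initial state.

\begin{theorem}\label{thm:time}
Uniformly in $n\in\N^d$,
\[
\rho_0(K)\,\EE_n[T_0]=\PP_n(T_{n_*}<T_0)+\OO(e^{-cK})=1-q^n+\OO(1/K).
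\]
\end{theorem}

This theorem is proved in Section \ref{sec:time}.

\begin{remark}[Dimension one]\rm
Take $B=x\tilde\lambda(x)$ and $D=x\tilde\mu(x)$ with single births, so that $q=\tilde\mu(0)/\tilde\lambda(0)$. The unique instanton runs through $(0,x_*)$ with momentum $\log(D/B)$, the non-zero root of $H=0$. On this interval $V'=-W'=\log(D/B)$ and $v=D-B$, and \eqref{defa}--\eqref{defb} give
\[
a=(q^{-1/2}-q^{1/2})\frac{\sqrt{BD}}{B-D},\qquad b=\frac{B(x_*)}{\sqrt{BD}} .
\]
Non-degeneracy is automatic, and
\[
C_0=(q^{-1/2}-q^{1/2})\,x_*\tilde\lambda(x_*)\sqrt{V''(x_*)/2\pi}.
\]
This is the constant of \cite{CCM16}, now with relative error $\OO(1/K)$.

That error cannot be improved. Take $\tilde\lambda=\lambda$, $\tilde\mu=\mu+x$ and $k=\mu K$ an integer, and let $Z$ be a Poisson variable of mean $\lambda K$. The classical formulas for birth-and-death processes read
\[
\EE_1[T_0]=\frac{k!\,e^{\lambda K}}{\lambda(\lambda K)^k}\,\EE\Big[\frac{1}{Z-k};Z>k\Big],\qquad
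\frac1{\PP_1(T_{n_*}<T_0)}=\sum_{j<n_*}\prod_{i=1}^j\frac{\mu+i/K}{\lambda}.
\]
The first-order relative corrections are $1/(12\mu K)$ for $k!$, and $\lambda/((\lambda-\mu)^2K)$ for both the Poisson expectation and the sum. By Theorem \ref{thm:time}, $C_1/C_0=-2\lambda/(\lambda-\mu)^2-1/(12\mu)\ne0$.
\end{remark}

\begin{remark}\rm
In general $S$ and $C_0$ have no closed form. They are obtained by integrating ordinary differential equations along the instantons, where $V''$ and $-W''$ solve the Riccati equation of the linearized Hamiltonian flow. We do not treat multistable systems, the extinction of only some of the types, or rates that vanish at a maximal population size.
\end{remark}

\section{Proof of Theorem \ref{thm:geom}}\label{sec:geom}

\subsection{Elementary properties of the action}

For a $C^1$ function $u$, the definition of $\Lambda$ gives
\begin{equation}\label{young}
u(\gamma(t))-u(\gamma(s))\le I(\gamma|_{[s,t]})+\int_s^tH(\gamma,\nabla u(\gamma)),
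\end{equation}
with equality if $\dot\gamma=H_p(\gamma,\nabla u)$. The conjugate of a sum being an infimal convolution, we also have
\begin{equation}\label{flux}
\Lambda(x,w)=\min\Big\{\sum_\alpha\mathcal E(z_\alpha,\beta_\alpha(x)):z_\alpha\ge0,\ \sum_\alpha z_\alpha\ell_\alpha=w\Big\},
\end{equation}
where $\mathcal E(z,\beta)=z\log(z/\beta)-z+\beta$.

\begin{lemma}\label{lem:action}
\leavevmode
\begin{enumerate}
\item $\Phi$ is finite and continuous, and locally Lipschitz on $\Omega\times\Omega$.
\item Paths of bounded action that start in a bounded set stay in a bounded set.
\item For $x$ in a bounded set and $0\le s\le1$, $W(x+se_j)\le W(x)+Cs$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By \eqref{flux}, $\Lambda(x,w)\le C(1+|\log\min_ix_i|)$ for $x$ bounded and $\|w\|\le1$. If $\|x-y\|\le\varepsilon<1/2$, follow at unit speed the segments from $x$ to $x+\varepsilon\one$ and then to $y$. This gives $\Phi(x,y)\le C\varepsilon\log(1/\varepsilon)$, and $\Phi(x,y)\le C\varepsilon$ on compact subsets of $\Omega$. Conclude by the triangle inequality.

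2. Apply \eqref{young} with $u=\theta|x|$ and use \eqref{infty}.

3. We claim that for $x$ bounded and $0\le s\le1$,
\[
\Lambda(x+se_j,w-se_j)\le(1+Cs)\Lambda(x,w)+Cs .
\]
Take the optimal $z_\alpha$ for $(x,w)$ in \eqref{flux}, and add $s$ to the one attached to the death of type $j$. As $\mathcal E$ is convex and homogeneous, it is subadditive. So the term of this event is at most $\mathcal E(z,x_jr)+s\,\mathcal E(1,r)$, where $r$ is its rate per individual at $x+se_j$. It remains to compare each $\mathcal E(z_\alpha,\beta_\alpha)$ with some $\mathcal E(z_\alpha,\beta')$, where $e^{-Cs}\beta_\alpha\le\beta'\le\beta_\alpha+Cs$. The increase is at most $Cs(z_\alpha+1)$, and $z\le\mathcal E(z,\beta)+(e-1)\beta$. The claim follows.

Now take an almost minimizing path $\gamma$ for $W(x)$ and extend it by $0$. It is bounded by statement 2. The path $\gamma(t)+se^{-t}e_j$ starts at $x+se_j$, tends to $0$, and has action at most $(1+Cs)I(\gamma)+Cs$.
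\end{proof}

\subsection{Near the two equilibria}

By an orbit we mean a solution of $\dot x=H_p$, $\dot p=-H_x$. The stable and unstable manifolds of a hyperbolic fixed point of this flow are smooth and Lagrangian, and $H$ is constant on them.

The fixed point $(x_*,0)$ is hyperbolic by (H3). By \eqref{lyap} its unstable space is $\{x-x_*=\Gamma p\}$. Its local unstable manifold is thus the graph of $\nabla\tilde V$, where $\tilde V(x_*)=0$, $\tilde V''(x_*)=\Gamma^{-1}$ and $H(x,\nabla\tilde V)=0$. Consider the small neighborhood $\{\tilde V<4\delta\}$ of $x_*$. Following the orbits of the manifold gives $V\le\tilde V$ there. By \eqref{young}, a path from $x_*$ to $x$ has action at least $\tilde V(x)$ if it stays in this neighborhood, and at least $4\delta$ otherwise. So the neighborhood is $\{V<4\delta\}$, and $V=\tilde V$ on it. This proves statement 1. By strict convexity of $H$, we also have $v^*\cdot\nabla V>0$ away from $x_*$.

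We turn to the fixed point $(0,p^*)$, extending the rates smoothly to a neighborhood of $0$ in $\R^d$. Since $H(0,\cdot)=0$, the linearized flow is block triangular, with diagonal blocks $A$ and $-A^{\mathsf T}$. Here $A_{ji}=\partial_jh_i(p^*)$ and
\[
h_i(p)=\partial_{x_i}H(0,p)=\sum_{\alpha:\,i_\alpha=i}r_\alpha(0)\big(e^{\ell_\alpha\cdot p}-1\big).
\]
The off-diagonal entries of $A$ are nonnegative. The function $h_i$ vanishes at $p^*$ and at $0$. It is strictly convex between these points, because of the death term. Hence $A^{\mathsf T}$ maps the positive vector $-p^*$ to a negative vector. By the Perron--Frobenius theorem, the eigenvalues of $A$ have negative real parts.

The unstable space is therefore $\{x=0\}$. The local stable manifold is the graph of $-\nabla\tilde W$, where $\tilde W(0)=0$, $\nabla\tilde W(0)=-p^*$ and $H(x,-\nabla\tilde W)=0$. In particular $\tilde W$ is comparable to $|x|$ near $0$ in $\R^d_+$. The field $H_p(x,-\nabla\tilde W)$ has a linearly stable zero at $0$. It preserves $\R_+^d$, because its $j$-th component is at least $-Cx_j$. The argument used for $V$ now shows that, for some $\eta_0>0$, the set $\{W<\eta_0\}$ is a small forward invariant neighborhood of $0$ in $\R_+^d$, on which $W=\tilde W$.

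\subsection{Optimal paths}

Call a path in $\Omega$ \emph{optimal} if $I(\gamma|_{[s,t]})=W(\gamma(s))-W(\gamma(t))$ for all $s<t$. A concatenation of optimal paths is optimal. We use two facts from Tonelli's theory \cite{BGH,Fathi}.
\begin{itemize}
\item In a compact subset of $\Omega$ and on a fixed time interval, paths of bounded action are equicontinuous, and $I$ is lower semicontinuous for uniform convergence.
\item A path in $\Omega$ that minimizes the action among paths of any duration with the same endpoints is the projection of an orbit $(\gamma,p)$ with $H=0$. This applies to optimal paths.
\end{itemize}

Along an orbit, the derivative of the position after a short time $T$ with respect to the initial momentum is $TH_{pp}+\OO(T^2)$, which is invertible. So each pair $(x,y)$ close to $(\gamma(t),\gamma(t+T))$ is joined by a unique nearby orbit of duration $T$. Its action $A_t(x,y)$ is smooth, its initial momentum is $-\partial_xA_t$, and $\partial_x\partial_yA_t$ is invertible. Moreover
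\begin{equation}\label{gen}
W(x)\le A_t(x,y)+W(y),
\end{equation}
with equality if this orbit is optimal.

\begin{lemma}\label{lem:opt}
Let $x\in\Omega$ with $W(x)<S$. Let $(\gamma_k)$ be a minimizing sequence for $W(x)$, each path being extended by $0$. A subsequence converges locally uniformly to an optimal path $\gamma:[0,\infty)\to\Omega$, and $\gamma(t)\to0$.
\end{lemma}

\begin{proof}
We first show that, during a bounded time, the optimal paths starting at $x$ stay in a fixed compact subset of $\Omega$. They are bounded by Lemma \ref{lem:action}. By \eqref{gen}, $-p(t)$ is a superdifferential of $W$ at $\gamma(t)$. Statement 3 of Lemma \ref{lem:action} then gives $p_j(t)\ge-C$. Since $H=0$, each $\beta_\alpha e^{\ell_\alpha\cdot p}$ is bounded. Hence
\[
\dot p_j=-\sum_{\alpha:\,i_\alpha=j}r_\alpha\big(e^{\ell_\alpha\cdot p}-1\big)-\sum_\alpha\beta_\alpha\,(\partial_j\log r_\alpha)\big(e^{\ell_\alpha\cdot p}-1\big)\le C .
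\]
As $p(0)$ lies in the compact set $\{H(x,\cdot)=0\}$, the momentum is bounded on bounded time intervals. Thus $\dot\gamma_j\ge-C\gamma_j$ on such intervals, which proves the assertion.

Suppose that $\gamma_k$ converges on $[0,t]$ to an optimal path. By superlinearity of $\Lambda$, the $\gamma_k$ stay in a compact neighborhood of $\gamma(t)$ in $\Omega$ up to a time $t'>t$. By the above, $t'-t$ is bounded below as long as $t$ is bounded. Extract a subsequence converging on $[0,t']$. Since $I(\gamma_k|_{[0,t']})\le I(\gamma_k)-W(\gamma_k(t'))$, the limit is optimal. Iteration and a diagonal argument give $\gamma$ on $[0,\infty)$.

The path $\gamma$ is bounded and stays in $\{W\le W(x)\}$, which avoids a neighborhood of $x_*$. Apply \eqref{young} to the function $u_0$ of Lemma \ref{lem:u0}. This gives $\int_0^\infty|\gamma|\dd t<\infty$. So the nonincreasing function $W(\gamma(t))$ tends to $0$, and $\gamma(t)\to0$.
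\end{proof}

\subsection{End of the proof}

The set $\M$ is compact by Lemma \ref{lem:action}. It meets $\Sigma$, because $S=\delta+\min_\Sigma W$.

Let $y\in\M$ with $0<V(y)<4\delta$. If $y'$ lies on the backward orbit of $y$ under $v^*$, then
\[
W(y')\le V(y)-V(y')+W(y)=S-V(y')\le W(y').
\]
So this backward orbit is optimal. Followed by any optimal path from $y$ given by Lemma \ref{lem:opt}, it forms an instanton. Being optimal, it is the projection of the orbit of $(y,\nabla V(y))$. Conversely, the triangle inequality shows that every instanton is optimal and lies in $\M$. It crosses $\Sigma$ once, since $V=S-W$ increases along it.

Now let $x\in\M\setminus\{0\}$ with $V(x)\ge4\delta$. There is $y\in\Sigma$ with $V(x)=\delta+\Phi(y,x)$. Then $y\in\M$ and $W(y)=\Phi(y,x)+W(x)$. So some minimizing sequence $\gamma_k$ for $W(y)$ passes through $x$, at times $t_k$. Let $\gamma$ be a limit given by Lemma \ref{lem:opt}. If $t_k>t$, then
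\[
I(\gamma_k)\ge W(y)-W(\gamma_k(t))+W(x).
\]
If the $t_k$ were unbounded, we would get $W(x)\le W(\gamma(t))$ for all $t$, and so $W(x)=0$, which is false. Hence $x$ lies on $\gamma$. This proves statement 2.

We next show that $W$ is smooth near each point of an instanton $\gamma$. This is known near $\gamma(t)$ for large $t$. Suppose that $t_0$ is the last time at which it fails. For small $T$, put $x_-=\gamma(t_0-T)$, $x_0=\gamma(t_0)$ and $y_0=\gamma(t_0+T)$. By \eqref{gen}, the smooth function
\[
(x,y)\mapsto A_{t_0-T}(x_-,x)+A_{t_0}(x,y)+W(y)
\]
has a local minimum at $(x_0,y_0)$. Its Hessian is nonnegative, and its off-diagonal block is invertible. Hence its $yy$ block is positive definite. By the implicit function theorem, for $x$ near $x_0$ the function $A_{t_0}(x,\cdot)+W$ has a unique critical point $y(x)$ near $y_0$, and $y(x)$ is smooth.

The optimal path from $x_0$ is unique, since together with the past of $\gamma$ it forms an orbit. By compactness of the zero level of $H$, the initial momentum of an optimal path from $x$ tends to $p(t_0)$ as $x\to x_0$. Its position at time $T$ is then close to $y_0$ and gives equality in \eqref{gen}, so it is $y(x)$. Thus $W(x)=A_{t_0}(x,y(x))+W(y(x))$ is smooth near $x_0$, a contradiction.

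Let $U_0$ be the union of $\{W<\eta_0\}$ and of the set of points of $\Omega\cap\{W<S\}$ near which $W$ is smooth. In $U_0$, optimal paths have momentum $-\nabla W$ by \eqref{gen}. So $H(x,-\nabla W)=0$ there, and the instantons are orbits of $v$. Statement 3 follows by taking for $U$ the basin of attraction of $0$ under $v$ in $U_0$. \qed

\section{Proof of Theorem \ref{thm:nu}}\label{sec:nu}

\subsection{Preliminary estimates}

\begin{lemma}\label{lem:tail}
We have $\rho_0=\OO(1/K)$. Moreover, there is $R$ such that $\nu(|n|>KR)\le e^{-K(S+1)}$.
\end{lemma}

\begin{proof}
On $\{V\le\delta\}$, strict convexity of $H$ gives $F\cdot\nabla V\le-cV$. Let $f=(\delta-V)_+$. Where $f>0$, we have $Lf\ge-LV\ge cV-C/K$. Elsewhere $Lf\ge0$. Hence $Lf\ge-(C/K)f$ everywhere, and \eqref{basic} gives $\rho_0\le C/K$.

Let $Y_k=\sum_{|n|=k}\nu(n)KD(n/K)$. Apply \eqref{basic} to the indicator function of $\{|n|\le k\}$. For $k\ge KR_0+J$ we get
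\[
Y_{k+1}\le\tfrac14\max_{k-J<i\le k}Y_i+\rho_0\,\nu(|n|>k).
\]
By induction, $Y_k\le CK$ for all $k$. Put $\bar Y_k=\sup_{i\ge k}Y_i$. By (H4),
\[
\nu(|n|>k)\le\bar Y_{k+1}\sum_{i>k}\frac1{K\underline D(i/K)}\le C\bar Y_{k+1}.
\]
As $\rho_0\to0$, it follows that $\bar Y_{k+1}\le\frac12\bar Y_{k+1-J}$. This geometric decay gives the second assertion.
\end{proof}

\begin{proposition}\label{prop:ld}
For every $\varepsilon>0$ and all large $K$,
\[
\rho_0\le e^{-K(S-\varepsilon)},\qquad \nu(n)\le e^{-K(\min(V(x),S)-\varepsilon)}\quad\text{for all }n .
\]
\end{proposition}

\begin{proof}
We may assume that $\varepsilon$ is small. By Lemma \ref{lem:tail}, it is enough to consider $|x|\le R$. We construct a smooth strict subsolution close to $\min(V,S)$.

At a point of $\Omega$ where $V$ is differentiable, $\nabla V\cdot w\le\Lambda(x,w)$ for all $w$, so $H(x,\nabla V)\le0$. The function $V_1=\min(V,S-\varepsilon)$ therefore satisfies $H(x,\nabla V_1)\le0$ almost everywhere. It is constant near $0$. Let
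\[
V_2(x)=\int V_1(x+sy)g(y)\dd y,
\]
where $s>0$ is small and $g$ is a smooth probability density with compact support in $\Omega$. For $y\in\supp g$ we have $\beta_\alpha(x)\le(1+Cs)\beta_\alpha(x+sy)$. Hence $H(x+sy,p)\le0$ implies
\[
H(x,p)\le(1+Cs)\sum_\alpha\beta_\alpha(x+sy)-\sum_\alpha\beta_\alpha(x)\le Cs .
\]
By Jensen's inequality, $H(x,\nabla V_2)\le Cs$. Since $V_2$ is constant on a fixed neighborhood of $0$, we even have $H(x,\nabla V_2)\le Cs|x|$, where $C$ depends on $\varepsilon$ but not on $s$.

Take $u_0$ from Lemma \ref{lem:u0} for the neighborhood $\{V<\varepsilon\}$, and put $u=(1-\theta)V_2+\theta u_0$. Choose $\theta$ small, and then $s$ small. On $\{|x|\le R\}$ we obtain $|u-\min(V,S)|\le3\varepsilon$, and $H(x,\nabla u)\le-c|x|$ where $V\ge\varepsilon$.

Let $f=e^{Ku}$ on $\{|x|\le R\}$ and $f=0$ elsewhere. By \eqref{expu}, $Lf\le-c|n|f$ where $|x|\le R$ and $V\ge\varepsilon$. Where $V<\varepsilon$, we have $|Lf|+f\le CKe^{4K\varepsilon}$. Where $|x|>R$, we have $Lf\le CKe^{K(S+3\varepsilon)}$. Now \eqref{basic} and Lemma \ref{lem:tail} give
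\[
\rho_0f(0)+c\,\langle\nu,f\rangle\le CKe^{4K\varepsilon}.
\]
This proves both bounds, with $8\varepsilon$ in place of $\varepsilon$.
\end{proof}

Together with Lemma \ref{lem:tail}, this shows that $\nu(V>2\delta)$ is exponentially small.

\subsection{An approximate solution of the forward equation}

Let $L^*$ be the adjoint of $L$ for the counting measure, so that $L^*\nu=-\rho_0\nu$ away from $0$. Let $f$ be smooth on $\{V<4\delta\}$. Since $H(x,\nabla V)=0$, Taylor's formula gives an asymptotic expansion
\[
e^{KV}L^*(fe^{-KV})\sim\sum_{k\ge0}K^{-k}Q_kf,
\]
where the $Q_k$ are differential operators with smooth coefficients, and
\[
Q_0f=-v^*\cdot\nabla f-\big[\tr H_{xp}+\tfrac12\tr(H_{pp}V'')\big]f .
\]
By \eqref{defb}, $Q_0(bf)=-b\,v^*\cdot\nabla f$.

We construct $b_0=b,b_1,\dots$ such that $m_k=e^{-KV}\sum_{j<k}b_jK^{-j}$ satisfies $L^*m_k=\OO(K^{-k})e^{-KV}$ on $\{V\le3\delta\}$. This holds for $k=1$. If it holds for $k$, then
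\[
L^*m_k=e^{-KV}\big(K^{-k}g_k+\OO(K^{-k-1})\big),\qquad g_k=\sum_{j=1}^kQ_jb_{k-j}.
\]
Sum this identity over $\{V\le3\delta\}$. The left side gives a boundary flux, which is exponentially small. The right side gives $K^{d/2-k}(cg_k(x_*)+o(1))$. Hence $g_k(x_*)=0$, and Lemma \ref{lem:transport}, applied to $-v^*$, provides $b_k$ with $Q_0b_k=-g_k$.

By Lemma \ref{lem:poisson} and Laplace's method, $(2\pi K)^{-d/2}(\det\Gamma)^{-1/2}\sum_{V\le2\delta}m_k$ has an expansion in powers of $1/K$ with leading term $1$. Multiplying $\sum b_jK^{-j}$ by a scalar formal series, we may thus assume that
\begin{equation}\label{norm}
\sum_{V\le2\delta}m_k=\sqrt{(2\pi K)^d\det\Gamma}\,\big(1+\OO(K^{-k})\big)\quad\text{for all }k.
\end{equation}

\subsection{Comparison with the quasi-stationary distribution}

Fix a large $N$, and let $m=m_N$ and $f=\nu/m$. Consider the chain $\hat X$ that jumps from $n$ to $n-\ell_\alpha$ at rate
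\[
K\beta_\alpha\Big(\frac{n-\ell_\alpha}K\Big)\frac{m(n-\ell_\alpha)}{m(n)}=K\beta_\alpha(x)e^{\ell_\alpha\cdot\nabla V}+\OO(1),
\]
and let $\hat L$ be its generator. Then $m\hat Lf=L^*\nu-fL^*m$. So on $\{V<3\delta\}$,
\[
\hat Lf+\omega f=0,\qquad \omega=\rho_0+L^*m/m=\OO(K^{-N}),
\]
where we used Proposition \ref{prop:ld}. Moreover,
\[
e^{-KV/2}\hat Le^{KV/2}=KH(x,\tfrac12\nabla V)+\OO(1)\le C-cKV
\]
by strict convexity of $H$. For $K$ large, the constants in this bound and in the rates do not depend on $N$. So Lemma \ref{lem:hit} applies with an exponent $\kappa$ independent of $N$, and we take $N>\kappa$.

Let $\tau$ be the stopping time of that lemma. The Markov property gives $\EE_n[\tau^j]\le j!K^{j\kappa}$. Hence $\EE_n[e^{2\|\omega\|_\infty\tau}]=1+\OO(K^{\kappa-N})$, and optional stopping yields
\[
f(n)=\EE_n\Big[f(\hat X_\tau)\exp\int_0^\tau\omega(\hat X_t)\dd t\Big].
\]
By Proposition \ref{prop:ld}, $f\le e^{K\delta/8}$ at all points involved. If $V(x)\le2\delta$, the event $\hat X_\tau\ne n_*$ has probability at most $2e^{-K\delta/2}$. By the Cauchy--Schwarz inequality,
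\[
f(n)=f(n_*)\big(1+\OO(K^{\kappa-N})\big)+\OO(e^{-K\delta/8}).
\]
Multiply by $m$ and sum over $\{V\le2\delta\}$. With \eqref{norm}, this gives
\[
f(n_*)=\big((2\pi K)^d\det\Gamma\big)^{-1/2}\big(1+\OO(K^{\kappa-N})\big).
\]
Since $N$ is arbitrary, the theorem follows. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\subsection{An approximate solution of the backward equation}

Let $f$ be smooth on $U$. Since $H(x,-\nabla W)=0$, on compact subsets of $U$ we have
\begin{equation}\label{back}
e^{KW}L(fe^{-KW})=\sum_{k<N}K^{-k}P_kf+\OO(|x|K^{-N}).
\end{equation}
The $P_k$ are differential operators with smooth coefficients, and
\[
P_0f=v\cdot\nabla f-\tfrac12\tr(H_{pp}W'')f .
\]
All their coefficients vanish at $0$, because the $\beta_\alpha$ do. By \eqref{defa}, $P_0(af)=a\,v\cdot\nabla f$. So Lemma \ref{lem:transport} provides smooth functions $a_0=a,a_1,\dots$ with $a_k(0)=0$ and $P_0a_k=-\sum_{j=1}^kP_ja_{k-j}$ for $k\ge1$. The function $f_N=\sum_{k<N}a_kK^{-k}$ satisfies
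\begin{equation}\label{fN}
f_N(0)=1,\qquad L(f_Ne^{-KW})=\OO(|x|K^{-N})e^{-KW}.
\end{equation}

\subsection{Pairing with the quasi-stationary distribution}

Let $\chi=\chi_0(V)$, where $\chi_0$ is smooth, increases strictly from $0$ to $1$ on a compact subinterval of $(\delta,2\delta)$, and is constant on each side of it. Let $0\le\zeta\le1$ be smooth, compactly supported in $U$, and equal to $1$ near $\M\cap\{V\ge\delta\}$. Put $\xi=\chi\zeta$. Choose $\eta>0$ so small that $\zeta=1$ near the closure of
\[
\mathcal Z=\{\delta\le V\le2\delta,\ \Psi<\eta\}.
\]
For $f$ smooth on $U$, define
\[
\mathcal T(f)=\big\langle\nu,\,L(\xi fe^{-KW})-\xi L(fe^{-KW})\big\rangle .
\]
Then \eqref{basic} reads
\begin{equation}\label{pair}
\rho_0\big(f(0)-\langle\nu,\xi fe^{-KW}\rangle\big)=\big\langle\nu,\xi L(fe^{-KW})\big\rangle+\mathcal T(f).
\end{equation}

\begin{lemma}\label{lem:T}
There are smooth functions $g_k$, depending linearly on $f$ and supported in $\supp\nabla\chi$, with $g_0=fb\,v\cdot\nabla\chi$ on $\mathcal Z$, such that for all $N$
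\[
\mathcal T(f)=\frac{K^{d/2}e^{-KS}}{\sqrt{(2\pi)^d\det\Gamma}}\Big(\int_{\mathcal Z}e^{-K\Psi}\sum_{k<N}g_kK^{-k}\dd x+\OO(K^{-N})\Big).
\]
\end{lemma}

\begin{proof}
The function integrated against $\nu$ is
\[
\sum_\alpha K\beta_\alpha(x)\big(\xi(x+\ell_\alpha/K)-\xi(x)\big)(fe^{-KW})(x+\ell_\alpha/K).
\]
It is supported within distance $C/K$ of $\supp\nabla\xi$. It equals $e^{-KW}$ times an expansion in powers of $1/K$ with smooth coefficients, whose leading term is $f\,v\cdot\nabla\xi$.

We have $\min(V,S)+W>S$ outside $\M$, because $W>0$ except at $0$. By Proposition \ref{prop:ld}, any compact set disjoint from $\M$ therefore contributes $\OO(e^{-K(S+c)})$. So we may insert a smooth cut-off that restricts the sum to $\mathcal Z$. There $\xi=\chi$, and Theorem \ref{thm:nu} applies. Lemma \ref{lem:poisson} turns the resulting sums into integrals, after which the cut-off can be removed at an exponentially small cost.
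\end{proof}

The first term on the right of \eqref{pair} involves $\nu$ along the whole length of the instantons. Proposition \ref{prop:ld} is too crude to bound it, so we need the next lemma.

\begin{lemma}\label{lem:N}
The quantity $\mathcal N=\langle\nu,|x|\,\xi e^{-KW}\rangle$ is $\OO(K^{d/2}e^{-KS})$.
\end{lemma}

\begin{proof}
The function $|x|$ is linear on $\R^d_+$. By Lemma \ref{lem:transport}, $h=\int_0^\infty|\phi_t|\dd t$ is smooth on $U$, with $h(0)=0$ and $v\cdot\nabla h=-|x|$. By \eqref{back}, on the support of $\xi$,
\[
L(ahe^{-KW})=\big(-a|x|+\OO(|x|/K)\big)e^{-KW}\le-c|x|e^{-KW},
\]
and also $ah\le C|x|$. Taking $f=ah$ in \eqref{pair} gives $-C\rho_0\mathcal N\le-c\,\mathcal N+\mathcal T(ah)$. We conclude by Lemmas \ref{lem:tail} and \ref{lem:T}.
\end{proof}

Now take $f=f_N$ in \eqref{pair}. Since $|x|\ge1/K$ on the support of $\nu$, the term $\langle\nu,\xi f_Ne^{-KW}\rangle$ is $\OO(K\mathcal N)$, which is exponentially small. By \eqref{fN}, the first term on the right is $\OO(K^{-N}\mathcal N)$. Collecting powers of $K$, we obtain smooth functions $G_k$ supported in $\supp\nabla\chi$, with $G_0=ab\,v\cdot\nabla\chi$, such that for all $N$
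\begin{equation}\label{volume}
\rho_0=\frac{K^{d/2}e^{-KS}}{\sqrt{(2\pi)^d\det\Gamma}}\Big(\int_{\mathcal Z}e^{-K\Psi}\sum_{k<N}G_kK^{-k}\dd x+\OO(K^{-N})\Big).
\end{equation}

\subsection{Reduction to a surface integral}

Near the closure of $\mathcal Z$, consider the vector field
\[
\bar v=\int_0^1H_p\big(x,\,s\nabla V-(1-s)\nabla W\big)\dd s .
\]
It preserves $\Psi$, since
\[
\bar v\cdot\nabla\Psi=H(x,\nabla V)-H(x,-\nabla W)=0 .
\]
On $\M$ we have $\nabla V=-\nabla W$, so $\bar v=v=v^*$. After decreasing $\eta$, both $\bar v\cdot\nabla V$ and $v\cdot\nabla V$ are positive on the closure of $\mathcal Z$. The flow $\bar\phi_t$ of $\bar v$ then sweeps out $\mathcal Z$ from $\Sigma'=\Sigma\cap\{\Psi<\eta\}$. In the coordinates $x=\bar\phi_t(y)$ we have $\Psi(x)=\Psi(y)$ and
\[
\dd x=j(y,t)\dd\sigma(y)\dd t,\qquad j(y,t)=(\bar v\cdot\mathbf n)(y)\exp\int_0^t\dv\bar v(\bar\phi_sy)\dd s .
\]
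Define $c_k(y)=\int G_k(\bar\phi_ty)\,j(y,t)\dd t$. These functions are smooth and bounded, and $\inf c_0>0$. As $\Psi$ is smooth, nonnegative and vanishes at some point of $\Sigma'$,
\begin{equation}\label{lower}
cK^{-(d-1)/2}\le\int_{\Sigma'}e^{-K\Psi}\dd\sigma\le C .
\end{equation}
So \eqref{volume}, used with $N+d$ in place of $N$, gives the announced expansion.

It remains to compute $c_0$ on $\M$. There we have
\begin{align*}
\dv\bar v&=\tr H_{xp}+\tfrac12\tr\big(H_{pp}(V''-W'')\big),\\
v\cdot\nabla\log a&=\tfrac12\tr(H_{pp}W''),\\
v\cdot\nabla\log b&=-\tr H_{xp}-\tfrac12\tr(H_{pp}V'').
\end{align*}
The three right-hand sides add up to zero, so $a\,b\,j$ is constant along each instanton. Since $\int v\cdot\nabla\chi\dd t=1$, we get $c_0=a\,b\;v\cdot\mathbf n$. \qed

\subsection{Proof of Corollary \ref{cor:pref}}

Statement 1 follows from \eqref{lower}. Statement 2 is Laplace's method at non-degenerate minima, which are isolated and hence finite in number. For statement 3, rescale local coordinates by $\sqrt K$ at a degenerate minimum. Fatou's lemma then gives $K^{(d-1)/2}\int e^{-K\Psi}\dd\sigma\to\infty$.

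For analytic rates, the invariant manifolds and implicit functions of Section \ref{sec:geom} are analytic. So $\Sigma$ is analytic, and so is $\Psi$ near $\M\cap\Sigma$. We use the following result \cite[Chapter 7]{AGV}. A Laplace integral with a nonnegative analytic phase and a smooth amplitude, supported near a zero of the phase, has an asymptotic expansion in terms $K^{s}(\log K)^j$. Here $j$ is a bounded nonnegative integer, and $s$ runs through finitely many decreasing arithmetic progressions of rational numbers. Apply this with a partition of unity. By \eqref{lower}, the resulting expansion is not zero. Its leading term gives statement 4. \qed

\section{Proof of Theorem \ref{thm:sharp}}\label{sec:sharp}

Let $k$ be a smooth function with compact support in $\{\delta<V<2\delta\}$. Replace each $\beta_\alpha$ by $\beta_\alpha+k\,\beta_\alpha(x_*)$, and mark the new objects with a superscript $k$. Since $F(x_*)=0$, the field $F$ is unchanged. The assumptions still hold if $k$ is small or nonnegative. We have
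\[
H^k(x,p)=H(x,p)+k(x)H(x_*,p),\qquad H(x_*,p)>0\ \text{ for }p\ne0 .
\]
Moreover $V^k=V$ on $\{V\le\delta\}$, so the previous results apply to the new model with $\delta/4$ in place of $\delta$.

\subsection{A single non-degenerate instanton}

We use a perturbation in the spirit of Ma\~n\'e \cite{Mane}. Fix an instanton $\gamma$. Take $k=-\varepsilon\theta$, where $\theta\ge0$ vanishes on $\gamma$ and satisfies $\theta\ge\dist(\cdot,\gamma)^2$ on $\{4\delta/3\le V\le5\delta/3\}$. With $p=\partial_w\Lambda(x,w)$, we have on $\Omega$
\begin{equation}\label{pert}
\Lambda^k(x,w)\ge\Lambda(x,w)+\varepsilon\,\theta(x)H(x_*,p),
\end{equation}
and $\Lambda^k=\Lambda$ where $\theta=0$. Hence $S^k=S$, and $\gamma$ remains an instanton.

Any other instanton of the new model would be an instanton of the old one, and so would be disjoint from $\gamma$. It would cross the region $\theta>0$ with $p=\nabla V\neq0$. By \eqref{pert} its new action would exceed $S$, which is absurd.

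Now let $y\in\{V^k=\delta/4\}$ be close to $\gamma$. The path $\gamma$ is an orbit of the smooth field $v^k$. So the orbit of $y$ crosses $\{4\delta/3\le V\le5\delta/3\}$ at a distance from $\gamma$ comparable to $\dist(y,\gamma)$, with $p$ bounded away from $0$. Its new action is $W^k(y)$. By \eqref{pert},
\[
W^k(y)\ge W(y)+c\dist(y,\gamma)^2 .
\]
Thus $\Psi^k(y)\ge c\dist(y,\gamma)^2$, which is non-degeneracy.

\subsection{An open set of instantons}

Take $\chi$ and $\mathcal Z$ as in Section \ref{sec:main}, and set
\[
u=\max(u_1,u_2),\qquad u_1=V-\chi\Psi,\qquad u_2=V-\eta\chi .
\]
Then $u=u_1$ where $\Psi\le\eta$, and $u=u_2$ where $\Psi\ge\eta$. In particular $u=V$ near $x_*$, and $u=S-W$ near $0$. Near the closure of $\mathcal Z$,
\[
\nabla u_1=(1-\chi)\nabla V-\chi\nabla W-\Psi\chi_0'(V)\nabla V .
\]
By convexity, $H\le0$ at $(1-\chi)\nabla V-\chi\nabla W$. Moreover $H_p(x,p)\cdot\nabla V>0$ for $p$ close to $\nabla V$. So for small $\eta$, we have $H(x,\nabla u_1)\le0$ and $\nabla u_1\ne0$ there.

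Say that a function is \emph{dominated} if its increment along every path is at most the action of the path. This property is local and is preserved by taking maxima. The functions $V$ and $S-W$ are dominated. So is $u_2$ for small $\eta$, being a nondecreasing $1$-Lipschitz function of $V$. Outside $\supp\nabla\chi$, the function $u_1$ coincides locally with $V$ or with $S-W$. Near $\supp\nabla\chi\cap\{\Psi\le\eta\}$ it is dominated by \eqref{young}. Hence $u$ is dominated.

Let $0\le\theta\le1$ be smooth, compactly supported in the interior of $\mathcal Z$, and equal to $1$ near $\M\cap\supp\nabla\chi$. Put
\[
k=-\theta\,\frac{H(x,\nabla u)}{H(x_*,\nabla u)}\ge0 .
\]
In the interior of $\mathcal Z$ we have $H^k(x,\nabla u)=(1-\theta)H(x,\nabla u)\le0$. Outside $\supp\theta$ the Lagrangian is unchanged. So $u$ is dominated for the new action too, and $S^k\ge u(0)-u(x_*)=S$.

On a neighborhood of $\M$, the function $u$ is smooth and $H^k(x,\nabla u)=0$. The field $H^k_p(x,\nabla u)$ equals $v^*$ near $x_*$. It equals $v$ near $0$, and also on $\M$, where $k=0$. Its orbits through points close to a given point of an instanton therefore stay in this neighborhood and go from $x_*$ to $0$. By the equality case of \eqref{young}, their new action is $S$.

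So $S^k=S$ and $\M^k$ has non-empty interior. As $\M^k$ is invariant under $v^k$, it meets $\Sigma^k$ in a set of positive surface measure. Theorem \ref{thm:main} and dominated convergence give $\rho_0\sim CK^{d/2}e^{-KS}$ with $C>0$. \qed

\section{Proof of Theorem \ref{thm:time}}\label{sec:time}

Let $\tau=\min(T_0,T_{n_*})$. We first prove that
\begin{equation}\label{poly}
\sup_n\EE_n[\tau]\le K^C ,
\end{equation}
by following the process through three stages.

The function $\sum_{KR_0<k\le|n|}(K\underline D(k/K))^{-1}$ is bounded uniformly in $K$, and $L$ applied to it is at most $-3/4$ for $|x|>R_0$. So the set $\{|x|\le R_0\}$ is reached in bounded mean time.

Next, stop the process when $n=0$, or $V\le2\delta$, or $|x|>R_0+1$. Before this time, the function of Lemma \ref{lem:u0} satisfies $Lu_0\le-c|x|\le-c/K$. So the mean duration is $\OO(K)$. By \eqref{infty}, the function $g=e^{\theta\max(|n|,KR_0)}$ satisfies $Lg\le CKe^{\theta KR_0}$. So the third alternative has probability $\OO(K^2e^{-\theta K})$.

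Finally, Lemma \ref{lem:hit} applies to $X$, by \eqref{expu}. From $\{V\le2\delta\}$, the point $n_*$ is therefore reached in polynomial time with probability tending to $1$. Altogether $\inf_n\PP_n(\tau\le K^C)\ge1/2$, and \eqref{poly} follows.

We now estimate $P(n)=\PP_n(T_0<T_{n_*})$. Let $w$ be a positive left Perron eigenvector of $F'(0)$, and put $g_0=q^n$ and $g_1=e^{-\theta w\cdot n}$. For $\theta$ and $\eta$ small, we have $|n|g_0\le Cg_1$, and on $\{|x|\le\eta\}$
\[
|Lg_0|=K|H(x,p^*)|g_0\le C\frac{|n|^2}Kg_0,\qquad Lg_1=KH(x,-\theta w)g_1\le-c|n|g_1 .
\]
Let $g_\pm=g_0\pm C'g_1/K$ on $\{|x|\le\eta\}$, and $g_\pm=0$ elsewhere. If $C'$ is large, then $\pm Lg_\pm\le e^{-cK}$ everywhere. Dynkin's formula at time $\tau$ and \eqref{poly} give
\[
(1+C'/K)P\le g_++\OO(e^{-cK}),\qquad(1-C'/K)P\ge g_--\OO(e^{-cK}).
\]
Hence $P=q^n+\OO(1/K)$. Moreover $\langle\nu,P\rangle=\OO(e^{-cK})$ by Proposition \ref{prop:ld}.

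The strong Markov property gives
\[
\EE_n[T_0]=\EE_n[\tau]+(1-P(n))\,\EE_{n_*}[T_0].
\]
Integrating against $\nu$ yields $\rho_0\,\EE_{n_*}[T_0]=1+\OO(e^{-cK})$. Substituting this back proves the theorem. \qed

\section{Appendix: auxiliary lemmas}

\begin{lemma}\label{lem:qsd}
The process is absorbed almost surely and has a unique quasi-stationary distribution.
\end{lemma}

\begin{proof}
Fix $K$. The sequence $d_k=1/\underline D(k/K)$ is nonincreasing and summable. Put $w_k=\sum_j\min(d_k,d_{k_j})$, where $k_j$ increases fast enough for $(w_k)$ to be summable. Then $(w_k)$ is nonincreasing and $w_k/d_k\to\infty$. The function $f(n)=1+\sum_{1\le k\le|n|}w_k$ is bounded, and for large $|n|$
\[
Lf\le-\tfrac34Kw_{|n|}D(n/K)\longrightarrow-\infty .
\]
Hence the process does not explode, returns to a finite set, and is absorbed. We now use a special case of the criterion of Champagnat and Villemonais \cite[Section 5]{CV}. A non-explosive absorbed chain, irreducible on a countable set, has a unique quasi-stationary distribution if there is a bounded $f\ge1$ with $Lf\to-\infty$ at infinity.
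\end{proof}

\begin{lemma}\label{lem:u0}
For every $R$ and every open neighborhood $O$ of $x_*$, there is a smooth function $u_0$ on $\R^d_+$ such that
\[
F\cdot\nabla u_0\le H(x,\nabla u_0)\le-c|x|\quad\text{on }\{|x|\le R\}\setminus O .
\]
\end{lemma}

\begin{proof}
The first inequality is convexity. Let $\psi_t$ be the flow of $F$, and let
\[
h(x)=\frac{|x|}{|x|+\|x-x_*\|^2}.
\]
Orbits starting in $\{|x|\le R\}$ stay in a bounded set, on which $h$ is comparable to $|x|$. Pairing with the left Perron eigenvector of $F'(0)$ gives $|\psi_Tx|\ge c\min(e^{cT}|x|,1)$. So there is $\eta>0$ such that $h(\psi_Tx)\ge2h(x)$ for $|x|\le\eta$ and all large $T$. On the compact set $\{\eta\le|x|\le R\}\setminus O$ we have $\max h<1$, while $h\circ\psi_T\to1$ uniformly by (H3). For large $T$, the function $u=-\int_0^Th\circ\psi_t\dd t$ therefore satisfies
\[
F\cdot\nabla u=h-h\circ\psi_T\le-c|x| .
\]
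Since $H(x,\varepsilon\nabla u)\le\varepsilon F\cdot\nabla u+C\varepsilon^2|x|$, we may take $u_0=\varepsilon u$ with $\varepsilon$ small.
\end{proof}

\begin{lemma}\label{lem:transport}
Let $w$ be a smooth vector field, with flow $\psi_t$ and a linearly stable zero $z$. Let $g$ be smooth with $g(z)=0$. Then $f=\int_0^\infty g\circ\psi_t\dd t$ is smooth on the basin of $z$, vanishes at $z$, and solves $w\cdot\nabla f=-g$.
\end{lemma}

\begin{proof}
By induction on the variational equations, $\psi_t-z$ and all its spatial derivatives decay exponentially, locally uniformly. So one may differentiate under the integral.
\end{proof}

\begin{lemma}\label{lem:poisson}
Let $g$ be smooth with compact support in $\R^d$. Let $u$ be smooth and nonnegative near $\supp g$. Then for all $N$,
\[
K^{-d}\sum_{n\in\mathbb Z^d}(ge^{-Ku})(n/K)=\int ge^{-Ku}\dd x+\OO(K^{-N}).
\]
\end{lemma}

\begin{proof}
On $\supp g$ we have $\|\nabla u\|^2\le Cu$. So the derivatives of order $j$ of $ge^{-Ku}$ are $\OO(K^{j/2})$. Its Fourier transform at $2\pi Kk$, with $k\in\mathbb Z^d\setminus\{0\}$, is then $\OO(K^{-j/2}\|k\|^{-j})$ for every $j$. Apply the Poisson summation formula.
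\end{proof}

\begin{lemma}\label{lem:hit}
Let $Y$ be a chain with generator $\mathcal G$. Assume that on $\{V<3\delta\}$ its jumps are the $\ell_\alpha$, or else the $-\ell_\alpha$, with rates between $cK$ and $CK$, and that
\[
\mathcal Ge^{KV/2}\le(C-cKV)e^{KV/2}.
\]
Let $\tau$ be the first time at which $Y=n_*$ or $V\ge3\delta$. There is $\kappa$, depending only on the model and on $c,C$, such that for large $K$
\[
\sup_n\EE_n[\tau]\le K^\kappa,\qquad \PP_n(Y_\tau\ne n_*)\le2e^{-K\delta/2}\quad\text{if }V(x)\le2\delta .
\]
\end{lemma}

\begin{proof}
Put $Z=KV(n/K)$ and $s=\|n-Kx_*\|$, so that $Z$ is comparable to $s^2/K$. The assumption gives $\mathcal Ge^{Z/2}\le C$ and, by convexity of the exponential, $\mathcal GZ\le C$. The increments of $Z$ are $\Delta_\alpha=\pm\ell_\alpha\cdot\nabla V+\OO(1/K)$. The $\ell_\alpha$ span $\R^d$. Hence, for $s$ larger than a constant,
\[
|\Delta_\alpha|\le CZ/s,\qquad\max_\alpha\Delta_\alpha^2\ge cZ/K .
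\]
For $k\ge2$ and $|t|\le1/k$ one has $(1+t)^{-k}\ge1-kt+k^2t^2/16$. So for $s\ge s_0(k)$,
\[
\mathcal GZ^{-k}\ge(ck^2-Ck)Z^{-k-1}.
\]
Fix $k$ with $ck^2-Ck\ge1$, and take $s_0$ larger than $1+\max\|\ell_\alpha\|$. Stop the chain when it enters $\{s<s_0\}$ or $\{V\ge3\delta\}$. Up to and including this time, $c/K\le Z\le CK$. By Dynkin's formula, its mean is at most $CK^{2k+1}$.

From $\{s<s_0\}$, a bounded number of prescribed jumps leads to $n_*$, because the jumps generate $\mathbb Z^d$ as a semigroup. They occur within unit time with probability at least $c$. Thus $\inf_n\PP_n(\tau\le CK^{2k+1})\ge c$, which gives the first bound with $\kappa=2k+2$. For the second, Dynkin's formula applied to $e^{Z/2}$ gives
\[
e^{3K\delta/2}\,\PP_n(Y_\tau\ne n_*)\le e^{K\delta}+CK^\kappa. \qedhere
\]
\end{proof}

\end{document}
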